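\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\un}{\mathfrak u}
\newcommand{\Ph}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tL}{\widetilde L}
\newcommand{\tW}{\widetilde W}
\newcommand{\adj}{\operatorname{adj}}
\title{Stability of invariant tori of Lax systems\\ with singular spectral curves}
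\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sleeping Lagrange top is stable exactly when the singular points of its spectral curve are real. We find the general form of this rule for polynomial matrix systems on all real forms of $\gl_n$. It is a necessary and sufficient condition for a compact orbit of any dimension to be stable under a generic flow of the hierarchy, and it allows arbitrary singularities of the curve.
\end{abstract}

\section{Introduction}

\subsection{The sleeping top.}
The Lagrange top can be written as a Lax equation for a quadratic polynomial $L(\lambda)$ with coefficients in $\mathfrak{su}(2)$, see \cite{Audin}. An upright spinning top corresponds to
$$L(\lambda)=(c\lambda^2+m\lambda+1)A,$$
where $A$ is a fixed matrix, $c>0$ is a constant, and $m$ is the angular momentum. The classical stability condition is $m^2\ge 4c$. The curve $\det(\mu-L(\lambda))=0$ is singular over the roots of $c\lambda^2+m\lambda+1$, so the condition says that the singular points lie over real values of $\lambda$.

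For a non-compact Lie algebra, reality is not enough. Three resonantly interacting waves are described by a Lax equation on $\un(2,1)$. The linearized equations are neutral, yet the state of rest is stable for some signs of the wave energies and explosively unstable for others \cite{KRB}. Our aim is a single criterion which covers both examples and applies to periodic and quasi-periodic motions as well as to equilibria.

\subsection{Polynomial matrix systems.}
Let $\g$ be a real form of $\gl_n(\C)$, and let $\sigma$ be the antilinear involution which fixes $\g$. There are two kinds of real forms.
\begin{enumerate}
\item The algebras $\gl_n(\R)$ and $\gl_{n/2}(\mathbb H)$. Here $\sigma X=\mathbf jX\mathbf j^{-1}$, where $\mathbf j\colon\C^n\to\C^n$ is antilinear and $\mathbf j^2=1$ or $\mathbf j^2=-1$ respectively. We put $\epsilon=1$.
\item The unitary algebras $\un(p,q)$. Here $\sigma X=-J^{-1}X^*J$, where $J$ is an invertible Hermitian matrix. We put $\epsilon=-1$.
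\end{enumerate}
For a matrix function set $(\sigma X)(\lambda)=\sigma(X(\bar\lambda))$. For a scalar function $f(\lambda,\mu)$ set
$$f^\sigma=\epsilon\,\overline{f\circ\tau},\qquad\text{where}\quad \tau(\lambda,\mu)=(\bar\lambda,\epsilon\bar\mu).$$
A point of $\C^2$ is called \emph{real} if it is fixed by $\tau$. A function is called \emph{$\sigma$-invariant} if $f^\sigma=f$.

Fix $d\ge1$ and a matrix $A\in\g$ with distinct eigenvalues. The phase space is
$$\Ph=\{L(\lambda)=A\lambda^d+L_{d-1}\lambda^{d-1}+\dots+L_0\mid L_i\in\g\}.$$
Let $\F$ be the real vector space of $\sigma$-invariant linear combinations of the monomials $\lambda^{-j}\mu^k$ with $1\le k<n$, $1\le j\le kd$. Each $\varphi\in\F$ defines the equation
\begin{equation}\label{lax}
\dot L=X_\varphi(L):=[L,\varphi(\lambda,L)_+],
\end{equation}
where $+$ denotes the polynomial part in $\lambda$. This family includes the Lagrange top, the argument shift systems, the spatially homogeneous wave interaction equations and, after clearing denominators, Gaudin models in a generic external field. The Euler--Manakov top is obtained from it by restriction to an invariant subspace.

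\subsection{Integrability and the spectral curve.}
The fields $X_\varphi$ commute and are Hamiltonian \cite{RS,Iz17}. They preserve the polynomial $\chi(\lambda,\mu)=\det(\mu-L(\lambda))$, whose coefficients form a complete family of first integrals. The curve $C=\{\chi=0\}\subset\C^2$ is the \emph{spectral curve}. We denote by $S\subset\Ph$ the \emph{isospectral set}, which consists of all matrices with a given $\chi$. When $C$ is smooth, the flows linearize on a Jacobian \cite{Beauville,Gavrilov}. Equilibria and tori of less than maximal dimension belong to singular curves.

\subsection{Stability for Lax systems.}
Bolsinov, Borisov and Mamaev \cite{BBM} related the stability of a periodic orbit to its being a connected component of a level set of the integrals. The difficulty in a given system is to decide when this happens.

Izosimov gave two sufficient conditions for equilibria. The first \cite{Iz12} applies to bi-Hamiltonian systems and requires the Poisson pencil to be diagonalizable, with real spectrum and compact linearizations. The second \cite{Iz15} is closest to our result. It applies to the compact form $\un(n)$ and requires that all singular points of $C$ be real, that the components of $C$ be smooth and rational, and that they have contact of order at most two. That paper anticipates that the restriction on contact can be weakened and that the results extend to solutions other than equilibria.

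For nodal curves, all singularities of the system are non-degenerate, and their types are known for every real form \cite{Iz17}. In the same paper, describing degenerate singularities of the system through singularities of plane curves is posed as an open problem.

We solve the stability part of this problem for compact orbits. The criterion is necessary and sufficient. It holds for every real form, for orbits of every dimension, and for curves with any singularities.

\subsection{Structure of the paper.}
Section \ref{main} states the theorem and gives examples. Section \ref{tools} introduces normal Lax matrices, whose eigenvectors form a line bundle on the normalization of $C$. Section \ref{bounded} shows that every bounded orbit accumulates at such a matrix. The two parts of the theorem are proved in Sections \ref{inst} and \ref{stab}. The appendix compares stability in one and in both time directions.

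\section{Main results}\label{main}

\subsection{Compact orbits.}
The \emph{orbit} of $L$ is the set of points reached from $L$ along the fields $X_\varphi$, $\varphi\in\F$. A compact orbit is an embedded torus. It may be a point or a circle.

\begin{definition}
A compact orbit $\T$ is \emph{stable} for $X_\varphi$ if every neighborhood $U$ of $\T$ contains a neighborhood $V$ such that the trajectories through $V$ exist and stay in $U$ for all $t\in\R$. It is \emph{stable in $S$} if this holds for the trajectories through $V\cap S$.
\end{definition}

Stability in $\Ph$ is equivalent to the usual Lyapunov stability for $t\ge0$, see the appendix.

\subsection{Definite singular points and stability.}
For a point $P=(\lambda_0,\mu_0)$ of $C$, put $K_P=\ker(\mu_0-L(\lambda_0))$.

\begin{definition}\label{def}
A singular point $P$ of $C$ is \emph{definite} for $L$ if it is real and the following holds.
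\begin{enumerate}
\item For $\g=\gl_n(\R)$: $P$ is an ordinary double point with non-real tangents.
\item For $\g=\gl_{n/2}(\mathbb H)$: $P$ has multiplicity two.
\item For $\g=\un(p,q)$: some real linear combination of the Hermitian forms
\begin{equation}\label{forms}
v^*Jv,\qquad i\,v^*JL'(\lambda_0)v
\end{equation}
is positive definite on $K_P$. The prime denotes $d/d\lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm}
Let $\T\subset S$ be a compact orbit, and let $L\in\T$.
\begin{enumerate}
\item Suppose that all singular points of $C$ are definite for $L$. Then $\T$ is open in $S$, and it is stable for every $X_\varphi$.
\item Suppose that some singular point is not definite for $L$. Then $\T$ is not open in $S$. There is a proper linear subspace $\F_0\subset\F$ such that for every $\varphi\notin\F_0$ the orbit $\T$ is unstable for $X_\varphi$, already in $S$.
\end{enumerate}
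\end{theorem}

\begin{remark}
Some exceptional subspace is unavoidable, since every orbit is stable for $\varphi=0$. The theorem makes no claim about stability in $\Ph$ for $\varphi\in\F_0$. It assumes no non-resonance, and level sets need not be compact.
\end{remark}

\begin{remark}
The Hamiltonian field of any smooth function of the first integrals agrees on $S$ with some $X_\varphi$. Part 1 holds for all such fields, with the same proof, and Part 2 holds whenever $\varphi\notin\F_0$.
\end{remark}

\begin{remark}
Condition 3 is a two-parameter analogue of Krein's definiteness condition for the strong stability of linear Hamiltonian systems \cite{GLR}. In the other two cases, stability depends only on the curve.
\end{remark}

\subsection{Examples.}

\begin{example}[Compact form]\label{compact}
Let $\g=\un(n)$. The first form in \eqref{forms} is positive, so a compact orbit is stable for a generic flow if and only if $C$ has no singular point with $\lambda\notin\R$. In that case, $S$ is a finite union of stable tori. Indeed, $S$ is compact because $\operatorname{Tr}L(\lambda)^2$ is fixed for real $\lambda$, and its orbits are open by Propositions \ref{open} and \ref{near}. Thus the restrictions of \cite{Iz15} on smoothness, genus and order of contact are not needed.
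\end{example}

\begin{example}[Two-by-two matrices]
Let $L$ be traceless of size two, so that $\chi=\mu^2+R(\lambda)$. For $\mathfrak{su}(2)$, the criterion is that $R$ has no non-real multiple root. For the Lagrange top this gives $m^2\ge4c$, including the case of equality, and it applies equally to regular precessions. For $\mathfrak{sl}_2(\R)$, the criterion is that every multiple root of $R$ is real and has $R''>0$.
\end{example}

\begin{example}[Equilibria on $\un(p,q)$]\label{diag}
Let $J=\operatorname{diag}(\pm1)$ and $L=i\operatorname{diag}(\ell_1,\dots,\ell_n)$, where the $\ell_j$ are real polynomials. This is an equilibrium of all flows. Draw the graphs of the $\ell_j$, and mark the $j$-th graph with the sign $J_{jj}$. The equilibrium is stable for a generic flow if and only if
\begin{enumerate}
\item all roots of all differences $\ell_j-\ell_k$ are real;
\item at each intersection point, the slopes of the positive graphs are all greater than, or all less than, the slopes of the negative graphs.
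\end{enumerate}
Graphs of the same sign may have contact of any order, while a tangency of graphs of opposite signs causes instability.
\end{example}

\begin{example}[Wave interactions]
For $d=1$, the graphs of Example \ref{diag} are lines with distinct slopes. The criterion fails exactly when three lines are concurrent and the one of middle slope differs in sign from the other two. This is the explosive three-wave resonance. Hence, for any number of waves and any pattern of simultaneous resonances, explosive triples are the only obstruction to stability.
\end{example}

\begin{example}[Multidimensional rigid body]
Manakov's Lax matrix \cite{Manakov} can be written as $L=M+i\lambda B$, where $M\in\mathfrak{so}(n)$ and $B$ is real diagonal with distinct entries. These matrices are the fixed points in $\Ph$, for $\g=\un(n)$, of the involution $L(\lambda)\mapsto-L(-\lambda)^{\mathrm t}$. Suppose that all singular points of $C$ have real $\lambda$. By Example \ref{compact}, the orbit of $L$ is a torus open in $S$. The involution acts on it by a linear automorphism, and the component of the fixed set through $L$ is the orbit of $M$ under the Manakov flows. That orbit is therefore open in its level set, and stable. This covers periodic and quasi-periodic motions of the body. Part 2 of the theorem does not pass to the restricted system.
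\end{example}

\section{Lax matrices and the normalized curve}\label{tools}

\subsection{Basic notions.}
Fix $\chi$. Since $A$ has distinct eigenvalues, $\chi$ has no multiple factors, and $\C(\lambda)[\mu]/(\chi)$ is a product of fields. For $L\in S$, its elements $f$ give rational matrices $f(L)$, and these are all the rational matrices commuting with $L$. We have $\sigma(f(L))=f^\sigma(L)$.

Let $\Oo=\C[\lambda,\mu]/(\chi)$, and let $\tO\supset\Oo$ be the algebra of regular functions on the normalization $\tC$ of $C$. It is a product of Dedekind domains and a free $\C[\lambda]$-module of rank $n$. Fix a nonzero real polynomial $D(\lambda)$ with $D\tO\subset\Oo$. The involution $\tau$ lifts to $\tC$.

Let $f=\sum_{k<n}c_k(\lambda)\mu^k$, where the $c_k$ are Laurent series in $\lambda^{-1}$, and put $X_f=[L,f(L)_+]$. A term $\lambda^{-j}\mu^k$ with $j\le0$ or $j>kd$ contributes nothing. So $X_f=X_\varphi$ for some $\varphi\in\F\otimes\C$, and $\varphi\in\F$ if $f$ is $\sigma$-invariant. This applies in particular to $f\in\tO$. We write $f(L)_-=f(L)-f(L)_+$.

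\begin{definition}
For $L\in S$, let $\Oo_L$ be the algebra of all $f\in\tO$ such that $f(L)$ is polynomial. We call $L$ \emph{normal} if $\Oo_L=\tO$, and denote the set of normal points of $S$ by $\N$.
\end{definition}

The condition $f\in\Oo_L$ is closed in $L$. The algebra $\Oo_L$ is constant along orbits. Indeed, a solution of \eqref{lax} is $L(t)=g^{-1}L(0)g$, where
\begin{equation}\label{g}
\dot g=g\,\varphi(\lambda,L(t))_+,\qquad g|_{t=0}=1,
\end{equation}
and $g$ is entire and invertible as a function of $\lambda$.

\begin{proposition}\label{zero}
If $f\in\tO$ and $X_f(L)=0$, then $f\in\Oo_L$.
\end{proposition}
\begin{proof}
The polynomial matrix $f(L)_+$ commutes with $L$, so it equals $f_1(L)$ with $f_1$ integral over $\C[\lambda]$. Then $f-f_1$ is integral, and the characteristic polynomial of $f(L)_-$ has coefficients in $\C[\lambda]$. Apart from the leading one, they vanish at infinity, so they are zero. Thus $f-f_1$ is nilpotent, and hence zero.
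\end{proof}

\subsection{Normal points.}
If $L$ is normal, then $M=\C[\lambda]^n$ is a torsion-free $\tO$-module of rank one. It is therefore projective.

\begin{proposition}\label{open}
Every orbit contained in $\N$ is open in $\N$.
\end{proposition}
\begin{proof}
Let $p_i(\lambda,\mu)/D$ be a basis of $\tO$ over $\C[\lambda]$. The set $\N\subset\Ph$ is defined by the polynomial equations
$$\chi(\lambda,L)=0,\qquad p_i(\lambda,L)\equiv0 \pmod D .$$
Let $L\in\N$, and let $Z$ solve the linearization of these equations at $L$. By the implicit function theorem, it suffices to show that $Z$ is tangent to the orbit of $L$.

Let $\eta^2=0$. The matrix $L+\eta Z$ satisfies the equations, so it makes $M\oplus\eta M$ an $\tO$-module. This module is an extension of $M$ by $M$, and it splits because $M$ is projective. A splitting has the form $v\mapsto v+\eta Yv$ with a polynomial matrix $Y$, and then $Z=[Y,L]$.

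The matrix $\lambda^{-d}L$ can be diagonalized over $\C[[\lambda^{-1}]]$, and the differences of its eigenvalues are units. Since $Z=O(\lambda^{d-1})$, the off-diagonal part of $Y$ in this frame is $O(\lambda^{-1})$. The diagonal part is $\sum_{k<n}c_k(\lambda)L^k$ for some Laurent series $c_k$. Hence $Y=(\sum c_kL^k)_+$, and $Z=X_\varphi(L)$ with $\varphi\in\F\otimes\C$. As $\sigma Z=Z$, we may replace $\varphi$ by $(\varphi+\varphi^\sigma)/2\in\F$.
\end{proof}

\begin{proposition}\label{mult}
If $L$ is normal, then $\dim K_P$ equals the multiplicity of $P$ on $C$.
\end{proposition}
\begin{proof}
The cokernel of $\mu_0-L(\lambda_0)$ is $M/(\lambda-\lambda_0,\mu-\mu_0)M$. Since $M$ is locally free of rank one over $\tO$, its dimension is
$$\sum_Q\min\{\operatorname{ord}_Q(\lambda-\lambda_0),\operatorname{ord}_Q(\mu-\mu_0)\},$$
where $Q\in\tC$ runs over the points above $P$. This sum is the multiplicity.
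\end{proof}

\subsection{Local model.}\label{local}
Let $P\in C$ and $m=\dim K_P$. Put $B=\mu-L(\lambda)$ if $\epsilon=1$, and $B=iJ(\mu-L(\lambda))$ if $\epsilon=-1$. At real points of $\C^2$, the matrix $B$ is real, quaternionic or Hermitian, according to $\g$. Multiply $B$ on both sides by constant invertible matrices so that $B(P)=\operatorname{diag}(0_m,B_{22})$ with $B_{22}$ invertible. If $P$ is real, this can be done keeping the symmetry. The Schur complement
$$W=B_{11}-B_{12}B_{22}^{-1}B_{21}$$
is holomorphic near $P$, vanishes at $P$, and has the same symmetry. Its determinant is $\chi$ times a nonvanishing function.

Let $E_1,E_2\colon K_P\to\C^n/\operatorname{im}(\mu_0-L(\lambda_0))$ be the maps induced by the identity and by $L'(\lambda_0)$. In suitable bases, the linear part of $W$ is the pencil
\begin{equation}\label{pencil}
(\mu-\mu_0)E_1-(\lambda-\lambda_0)E_2 .
\end{equation}
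So the multiplicity of $P$ is at least $m$. When it equals $m$, the determinant of \eqref{pencil} is the lowest order part of $\chi$, up to a factor. In the unitary case, a real singular point is definite exactly when the derivative of $W$ in some real direction is positive definite.

\section{Bounded orbits}\label{bounded}

\subsection{Flows of regular functions.}
We use the factorization method \cite{RS}. For functions in $\tO$ it reduces to linear algebra.

\begin{lemma}\label{fact}
Let $f\in\tO$, let $L(t)\in S$ be a trajectory of $X_f$, and put $L=L(0)$, $\xi=f(L)$.
\begin{enumerate}
\item We have $L(t)=h^{-1}Lh$, where $h$ is the unique matrix of the form $1+H(\lambda)/D(\lambda)$, with $H$ polynomial and $\deg H<\deg D$, such that $e^{t\xi}h$ is entire. It satisfies $\dot h=-h\,f(L(t))_-$.
\item If $f$ takes real values at all points of $\tC$ above the zeros of $D$, and $L(t)$ is bounded for $t\ge0$, then $L(t)$ converges as $t\to+\infty$.
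\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $f$ on $\tO$ is given by a polynomial matrix $F(\lambda)$. Hence $e^{t\xi}$ is a linear combination of the matrices $p_i(\lambda,L)/D$, whose coefficients are linear combinations, over $\C[\lambda]$, of the entries of $e^{tF(\lambda)}$. So $De^{t\xi}$ is entire. Its Taylor coefficients at a zero $\lambda_0$ of $D$ are sums of terms $c\,t^ke^{tf(Q)}$, where $Q$ lies above $\lambda_0$.

Define $g$ by \eqref{g}, with $f$ in place of $\varphi$, and put $h=e^{-t\xi}g$. Then $L(t)=h^{-1}Lh$ and $\dot h=-h\,f(L(t))_-$. Thus $h$ is holomorphic at infinity and equals $1$ there. Since $Dh$ is entire, $h$ has the stated form. If $h_1$ is another such matrix, then $h^{-1}h_1=g^{-1}e^{t\xi}h_1$ is entire and equals $1$ at infinity. So $h_1=h$.

The condition that $e^{t\xi}h$ be entire is a finite linear system for the coefficients of $H$, with a unique solution. Under the hypothesis of statement 2, the coefficients of this system are sums of terms $c\,t^ke^{\nu t}$ with real $\nu$. By Cramer's rule, the entries of the coefficients of $L(t)$ are ratios of such sums. Each nonzero ratio is asymptotic to a single term $c\,t^ke^{\nu t}$ with $k\in\mathbb Z$. If it is bounded, it converges.
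\end{proof}

\subsection{Normal points in the closure of an orbit.}

\begin{proposition}\label{closure}
The closure of any bounded orbit in $S$ contains a normal point. In particular, all points of a compact orbit are normal.
\end{proposition}
\begin{proof}
The closure is compact and invariant. Choose $L$ in it with $\dim\Oo_L/\Oo$ maximal. We show that $L$ is normal. Let $\Sigma\subset\tC$ be the set of points above the zeros of $D$.

\emph{Step 1.} Let $f\in\tO$ be $\sigma$-invariant and real-valued on $\Sigma$. By Lemma \ref{fact}, the $X_f$-trajectory of $L$ converges to a point $L_\infty$, which is a zero of $X_f$. The algebra $\Oo_{L_\infty}$ contains $\Oo_L$, and it contains $f$ by Proposition \ref{zero}. By maximality, $f\in\Oo_L$. In particular, $\Oo_L$ contains the ideal $I$ of functions vanishing on $\Sigma$, since $I$ is spanned by $\sigma$-invariant elements.

\emph{Step 2.} For $Q\in\Sigma$, let $e_Q\in\tO$ lift the idempotent of $\tO/D^2\tO$ supported at $Q$. Choose the lifts so that $\overline{e_Q\circ\tau}=e_{\tau Q}$. It remains to prove that $e_Q\in\Oo_L$. By Step 1,
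$$e_Q+\epsilon\,e_{\tau Q}\in\Oo_L .$$
If $\epsilon=-1$ and $\tau Q\ne Q$, squaring gives $e_Q+e_{\tau Q}\in\Oo_L$, so $e_Q\in\Oo_L$. If $\epsilon=1$ and $\lambda(Q)\notin\R$, multiplying by a polynomial in $\lambda$ gives $e_Q\in\Oo_L$.

In the remaining cases $\lambda_0=\lambda(Q)$ is real, and $ie_Q$ is congruent modulo $\Oo_L$ to a $\sigma$-invariant function. For $\epsilon=-1$ it is itself $\sigma$-invariant, and for $\epsilon=1$ we take $i(e_Q-e_{\tau Q})/2$. So the trajectory $L(t)$ of $X_{ie_Q}$ lies in the orbit of $L$ and is bounded, and the matrices $(ie_Q(L(t)))_-$ are fixed by $\sigma$.

\emph{Step 3.} Suppose that $e_Q\notin\Oo_L$, and put $z=\lambda-\lambda_0$. Since $ze_Q\in I$, the matrix $\xi=e_Q(L)$ has exactly one finite pole, and it is simple:
$$\xi=N/z+\xi_0+O(z),\qquad N\ne0 .$$
The rank of $N$ is $\dim(e_QM+M)/M$, where $M=\C[\lambda]^n$. The module $\widetilde M=\tO M$ is projective of rank one over $\tO$, and $I\widetilde M\subset M$. The image of $e_Q\widetilde M$ in $\widetilde M/I\widetilde M$ is a line. So $N$ has rank one.

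Since $\xi^2-\xi$ is polynomial, $N^2=0$ and $N\xi_0+\xi_0N=N$. Hence $\xi_0N=\alpha N$ for some $\alpha\in\C$. Put $c=e^{it}-1$. As $e_Q^2-e_Q\in D^2\tO$, the difference $e^{it\xi}-(1+c\xi)$ is $D$ times an entire matrix. The polar part of $(1+c\xi)(1+sN/z)$ is $(c+s+\alpha cs)N/z$. Therefore, whenever $1+\alpha c\neq0$, the matrix $h$ of Lemma \ref{fact} for $f=ie_Q$ is
$$h=1+sN/z,\qquad s=-\frac{c}{1+\alpha c}.$$
The differential equation for $h$ shows that, for real $\lambda$, it lies in the Lie group of $\g$. So $sN\in\g$, which confines $s$ to a real line through $0$ in $\C$.

But $s$ is a M\"obius function of $e^{it}$. The image of the unit circle must then be the whole line, together with $\infty$. Thus $s$ is unbounded, and so is
$$L(t)=L+s\,[L,N]/z-s^2NLN/z^2 .$$
Here $[L,N]\ne0$, because a nonzero nilpotent matrix cannot commute with $A$. This contradicts Step 2.
\end{proof}

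\section{Proof of Theorem \ref{thm}: instability}\label{inst}

Let $P=(\lambda_0,\mu_0)$ be a singular point which is not definite for $L\in\T$. By Propositions \ref{closure} and \ref{mult}, $L$ is normal, and $m=\dim K_P\ge2$ is the multiplicity of $P$. We proceed as follows:
\begin{enumerate}
\item attach a nilpotent matrix to $P$ (Section \ref{nil});
\item use it to construct points of $S\setminus\T$ near $L$ (Section \ref{deform});
\item show that such points rule out stability for all flows at once (Section \ref{compl}).
\end{enumerate}

\subsection{A nilpotent matrix.}\label{nil}

\begin{proposition}
There is a matrix $N\ne0$ such that
\begin{equation}\label{N}
L(\lambda_0)N=NL(\lambda_0)=\mu_0N,\qquad N^2=0,\qquad NL'(\lambda_0)N=0 .
\end{equation}
If $P$ is real, $N$ can be chosen in $\g$.
\end{proposition}
\begin{proof}
First let $P$ be real and $\g=\un(p,q)$. By the Toeplitz--Hausdorff theorem, the two forms \eqref{forms} map the unit sphere of $K_P$ onto a compact convex subset of $\R^2$. If this set missed the origin, a separating line would give a positive definite combination. So both forms vanish at some nonzero $v\in K_P$. Take $N=ivv^*J$.

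In the other cases, it suffices to find a nonzero subspace $U\subset K_P$ with $\dim(E_1U+E_2U)<m$, which is $\mathbf j$-invariant if $P$ is real. Indeed, the subspace
$$U+L'(\lambda_0)U+\operatorname{im}(\mu_0-L(\lambda_0))$$
is then proper. Any nonzero map $N\colon\C^n\to U$ vanishing on it satisfies \eqref{N}, and for real $P$ we can choose $N$ commuting with $\mathbf j$.

Some nontrivial complex combination of $E_1$ and $E_2$ has a kernel vector $v\ne0$. Then $E_1v$ and $E_2v$ span at most a line.
\begin{itemize}
\item If $P$ is not real, take $U=\C v$.
\item If $P$ is real and $\g=\gl_{n/2}(\mathbb H)$, then $m$ is even and $m\ne2$. Take $U=\C v+\C\,\mathbf jv$.
\item If $P$ is real, $\g=\gl_n(\R)$ and $m\ge3$, take the line through any real vector of $K_P$.
\item If $P$ is real, $\g=\gl_n(\R)$ and $m=2$, the determinant of \eqref{pencil} is not a definite quadratic form. So $v$ can be chosen real, and we take $U=\C v$.\qedhere
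\end{itemize}
\end{proof}

\subsection{An isospectral deformation.}\label{deform}
We dress $L$ by a factor with a nilpotent residue. Factors of this kind are familiar for non-compact real forms, see \cite{Goertsches}.

\begin{proposition}\label{nonnormal}
There are non-normal points of $S$ arbitrarily close to $L$. In particular, $\T$ is not open in $S$.
\end{proposition}
\begin{proof}
We first construct a meromorphic matrix $Y$ near $\{\lambda_0,\bar\lambda_0\}$, with a pole at $\lambda_0$, such that
\begin{equation}\label{Y}
\sigma Y=Y,\qquad Y^2=0,\qquad [L,Y]\ \text{and}\ YLY\ \text{are holomorphic}.
\end{equation}
If $P$ is real, take $Y=N/(\lambda-\lambda_0)$.

Otherwise, let $\Pi(\lambda)$ be the spectral projector of $L(\lambda)$ for the eigenvalues near $\mu_0$. Write $\Pi(\lambda)=T\,\Pi(\lambda_0)\,T^{-1}$ with $T$ holomorphic and $T(\lambda_0)=1$. The matrix $T^{-1}LT$ also satisfies \eqref{N}. So $Y_1=TNT^{-1}/(\lambda-\lambda_0)$ has the properties \eqref{Y} except the first, and $\Pi Y_1\Pi=Y_1$. If $\lambda_0\notin\R$, put $Y=Y_1$ near $\lambda_0$ and $Y=\sigma Y_1$ near $\bar\lambda_0$. If $\lambda_0\in\R$, put $Y=Y_1+\sigma Y_1$. The cross terms in \eqref{Y} then vanish, because the two summands act in the different spectral subspaces belonging to $P$ and $\tau P$.

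For real $s$, let $G_s=1+sY=e^{sY}$. By \eqref{Y}, the matrix $G_s^{-1}LG_s$ is holomorphic. Draw small circles of equal radius about $\lambda_0$ and $\bar\lambda_0$. For small $s$, the Birkhoff factorization near the identity \cite{CG} gives a unique decomposition $G_s=h_sk_s$ on these circles. Here $k_s$ is holomorphic and invertible inside them, $h_s$ is holomorphic and invertible outside, and $h_s(\infty)=1$. Both factors tend to $1$ as $s\to0$. By uniqueness, they satisfy the reality condition of the group of $\g$. The matrix
$$L_s=h_s^{-1}Lh_s=k_s\,(G_s^{-1}LG_s)\,k_s^{-1}$$
is entire and equals $A\lambda^d+O(\lambda^{d-1})$ at infinity. So $L_s\in S$, and $L_s\to L$.

Let $\mathfrak o$ be the ring of holomorphic germs at $\lambda_0$. If $L_s$ is normal, then the lattice $G_s\mathfrak o^n$ is preserved by $f(L)$ for all $f\in\tO$. Such lattices correspond to fractional ideals of $\tO\otimes_{\C[\lambda]}\mathfrak o$, which is a finite product of discrete valuation rings. So there are countably many of them. The lattices $G_s\mathfrak o^n$ are pairwise distinct, since $G_s^{-1}G_{s'}=1+(s'-s)Y$ has a pole for $s\ne s'$. Hence $L_s$ is normal for at most countably many $s$.
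\end{proof}

\subsection{Completion of the proof.}\label{compl}
Let $\F_0$ be the set of $\varphi\in\F$ such that $\T$ is stable in $S$ for $X_\varphi$. Take $\varphi_1,\dots,\varphi_k\in\F_0$, with flows $\Phi_i^t$, and a neighborhood $U$ of $\T$. Applying the definition $k$ times, we obtain a neighborhood $V$ such that, for all $\tL\in V\cap S$, the point
$$\Phi(t)=\Phi_1^{t_1}\circ\dots\circ\Phi_k^{t_k}(\tL)$$
is defined and lies in $U$ for all $t\in\R^k$. Since the fields commute, $\partial\Phi/\partial t_i=X_{\varphi_i}(\Phi)$. So the image of $\Phi$ contains the trajectory of $\tL$ under every linear combination of these fields. Thus $\F_0$ is a linear subspace.

Suppose that $\F_0=\F$. The same argument gives the following.
\begin{quote}
$(*)$ For each neighborhood $U$ of $\T$ there is a neighborhood $V$ such that every orbit meeting $V\cap S$ lies in $U$.
\end{quote}
By Proposition \ref{open}, there is a bounded neighborhood $U$ with $\overline U\cap\N=\T$. Take $V$ as in $(*)$. By Proposition \ref{nonnormal}, there is a point $\tL\in(V\cap S)\setminus\T$. Its orbit lies in $U$, so by Proposition \ref{closure} the closure of this orbit meets $\T$. This contradicts $(*)$ for the neighborhood $\Ph\setminus\{\tL\}$. Hence $\F_0\ne\F$. \qed

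\section{Proof of Theorem \ref{thm}: stability}\label{stab}

The main step is the following statement. A related property of definite determinantal representations appears in \cite{KV}.

\begin{proposition}\label{near}
Let $L\in S$, and suppose that all singular points of $C$ are definite for $L$. If $\g=\gl_n(\R)$, suppose also that $L$ is normal. Then every $\tL\in S$ sufficiently close to $L$ is normal.
\end{proposition}

We reduce this to a local estimate (Section \ref{reduce}), and then prove the estimate for each real form (Sections \ref{unit} and \ref{other}).

\subsection{Reduction to a local estimate.}\label{reduce}
Consider the meromorphic matrix $1$-form on $\tC$
$$\Omega=\frac{\adj(\mu-\tL)}{\partial_\mu\chi}\,d\lambda .$$
The coefficient of $d\lambda$ is the eigenprojector of $\tL$. So, for $f\in\tO$, the form $f(\tL)\,d\lambda$ is the sum of $f\Omega$ over the sheets of $\lambda\colon\tC\to\C$. This operation takes holomorphic forms to holomorphic forms. It is therefore enough to show that $\Omega$ is holomorphic.

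Up to sign, $\Omega$ is the Poincar\'e residue of $(\mu-\tL)^{-1}d\lambda\wedge d\mu$, so it is holomorphic at smooth points of $C$. Let $P$ be a singular point. Form the Schur complement $\tW$ of $\tL$ as in Section \ref{local}, using the bases chosen for $L$. It is defined on a fixed neighborhood of $P$, where it is close to $W$ together with its derivatives. Block inversion gives
$$(\mu-\tL)^{-1}=F_1\tW^{-1}F_2+F_3$$
with holomorphic $F_i$. The residue does not depend on coordinates. So it suffices to find affine coordinates $(x,y)$ centered at $P$, real on the real points of $\C^2$, with two properties:
\begin{enumerate}
\item[(a)] the branches of $C$ at $P$ are graphs of holomorphic functions $y_j(x)$;
\item[(b)] on each branch, $\adj\tW/\partial_y\det\tW$ is bounded as $x\to0$ through real values.
\end{enumerate}
Indeed, the expression in (b) is meromorphic in $x$, so it is then holomorphic.

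\subsection{The unitary case.}\label{unit}
Choose the coordinates so that $\partial_yW(P)>0$. For real $x$,
$$W(x,y)-W(x,y)^*=W(x,y)-W(x,\bar y)=(y-\bar y)\bigl(\partial_yW(P)+o(1)\bigr)$$
as $(x,y)\to0$. Hence all small roots $y$ of $\det W(x,y)$ are real. We now use Rellich's argument \cite{Kato}. If all determinations of a Puiseux series are real for both signs of $x$, then it has only integer exponents. This proves (a).

For small real $x\ne0$, the roots $y_j(x)$ are simple, because $\chi$ has no multiple factors. So the Hermitian matrix $\tW(x,y_j(x))$ has a one-dimensional kernel, spanned by a unit vector $u$, and
$$\frac{\adj\tW}{\partial_y\det\tW}=\frac{uu^*}{u^*(\partial_y\tW)u}.$$
The denominator is bounded away from zero, since $\partial_y\tW$ is close to $\partial_yW(P)$. This proves (b).

\subsection{The quaternionic and real cases.}\label{other}
Here $P$ has multiplicity two, and $\dim K_P=2$. For $\gl_{n/2}(\mathbb H)$ this holds because $\dim K_P$ is even and does not exceed the multiplicity. For $\gl_n(\R)$ it follows from Proposition \ref{mult}. In generic real coordinates, the Weierstrass preparation theorem gives
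$$\det\tW=w(x,y)\bigl((y-\phi(x))^2+\psi(x)\bigr),\qquad w(P)\ne0,$$
with $\phi,\psi$ real analytic and $\psi\not\equiv0$.

In the quaternionic case, $\tW$ is a quaternion at real points, and $\det\tW=|\tW|^2\ge0$. So $\psi\ge0$. In the real case, $\psi=cx^2+\dots$ with $c>0$, by Definition \ref{def}. In both cases $\psi=\rho^2$ with $\rho$ real analytic. The branches are $y=\phi\pm i\rho$, which proves (a). On them, $\partial_y\det\tW=\pm2iw\rho$. Since $\tW$ has size two, (b) will follow once we know that
\begin{equation}\label{est}
\tW(x,\phi(x))=O(\rho(x)).
\end{equation}

In the quaternionic case, \eqref{est} follows from $|\tW(x,\phi(x))|^2=w\rho^2$.

In the real case, $\rho$ has a simple zero, so we need to prove that $\tW(P)=0$. The determinant is a quadratic form of signature $(2,2)$ on real two-by-two matrices. By Definition \ref{def}, it is definite on the plane spanned by $\partial_xW(P)$ and $\partial_yW(P)$. So it is definite on the nearby plane spanned by $\partial_x\tW(P)$ and $\partial_y\tW(P)$, and hence on the orthogonal complement of that plane. As $P$ is singular, $\det\tW$ and its differential vanish at $P$. This says that $\tW(P)$ is an isotropic vector in the complement. So $\tW(P)=0$, and Proposition \ref{near} is proved.

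\subsection{Completion of the proof.}
By Proposition \ref{closure}, the point $L\in\T$ is normal. By Propositions \ref{near} and \ref{open}, all points of $S$ near $L$ lie in $\T$. The flows preserve $S$ and act transitively on $\T$, so $\T$ is open in $S$.

Let $U$ be a bounded neighborhood of $\T$ with $\overline U\cap S=\T$. For $\tL\in\Ph$, let $\mathcal V(\tL)$ be the sum of the squared moduli of the coefficients of $\det(\mu-\tL)-\chi$. This function is a first integral, vanishes on $\T$, and has a positive minimum on $\partial U$. A trajectory starting close enough to $\T$ therefore never reaches $\partial U$. Since $U$ can be arbitrarily small, $\T$ is stable. \qed

\section*{Appendix: the two directions of time}

The fields $X_\varphi$ are Hamiltonian for the bracket
$$\{F,G\}(L)=\operatorname{Res}_{\lambda=0}\operatorname{Tr}L\,[dF,dG],$$
where differentials are identified with elements of $\lambda^{-1}\g+\dots+\lambda^{-d}\g$, see \cite{Iz17}. For a linear Hamiltonian, $\dot L_i$ depends only on the coefficients $L_j$ with $j>i$, so the divergence is zero. By the skew-symmetry of the bracket, all Hamiltonian fields are then divergence-free.

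Suppose that $\T$ is Lyapunov stable for $t\ge0$ under such a flow $\Phi^t$. Then it has arbitrarily small bounded open neighborhoods $U$ with $\Phi^t(U)\subset U$ for $t\ge0$. As volume is preserved, $\Phi^t(U)$ is dense in $U$, so $\Phi^t(\overline U)=\overline U$. Thus $\overline U$ is invariant in both directions of time.

\end{document}
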